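\documentclass[11pt]{amsart}
\usepackage[centering]{geometry}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{thm}{Main Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{mthm}{Main Theorem}
\newtheorem*{theorem-non}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{summary}[theorem]{Summary}
\newtheorem{fact}[theorem]{Fact}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\GL}{GL}
\newcommand{\OO}{\mathcal O}
\newcommand{\A}{\mathbf A}
\newcommand{\F}{\mathbf F}
\newcommand{\bS}{\mathbf S}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fu}{\mathfrak u}

\title[Resolution of wild quotient singularities]{Resolution of wild quotient singularities for groups of order not divisible by eight}
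\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that in characteristic two the quotient of a vector space of any dimension by a finite linear group of order not divisible by eight has a projective log resolution. This includes all representations of the Klein four group.
\end{abstract}

\maketitle
\tableofcontents

By the work of de Jong \cite{dJ}, resolution of singularities in characteristic $p$ reduces, up to a purely inseparable extension, to the case of quotients of smooth varieties by finite groups. The simplest such quotients are the varieties $V/G$, where $V$ is a linear representation of $G$. For these the tame case is settled.

\begin{theorem-non}[\cite{Bu}, \cite{BR}; \cite{Be} for abelian groups]
If $|G|$ is prime to $p$, then $V/G$ has a resolution of singularities.
\end{theorem-non}

When $p$ divides $|G|$ the existence of a resolution is an open problem, and it is a standing hypothesis in parts of the wild McKay correspondence, \cite{WY}, \cite{Ya}. General theorems apply in dimension at most three \cite{CP}, and a proof for $p$ large compared with the dimension is sketched in \cite{PS}. Neither covers large representations in a fixed characteristic. There, Fan and Li \cite{FL} have recently treated the group of order $p$ by means of a weighted blow-up, and Posva, R\"osler and Yasuda \cite{PRY} the group scheme $\alpha_p$. Both constructions read their weights off the Jordan blocks.

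The first group with no such normal form is the Klein four group in characteristic two. Its indecomposable representations have unbounded dimension and vary in continuous families \cite{Ba}. Their invariant rings are studied in \cite{SS}, and particular quotients by groups containing it, such as $\A^4/A_4$ \cite{Fa}, have been resolved by explicit computation.

We prove the following. Here $V^\circ\subset V$ is the open set on which $G$ acts freely.

\begin{mthm}[\ref{main}]
Let $k$ be an algebraically closed field of characteristic $p>0$, and $G\subset\GL(V)$ a finite group of order not divisible by $p^3$. If $p$ is odd, assume that $(g-1)(h-1)=0$ for all $g,h$ in a Sylow $p$-subgroup. Then there is a projective birational morphism from a smooth variety to $V/G$ which is an isomorphism over $V^\circ/G$, and such that the preimage of the complement of $V^\circ/G$ is a simple normal crossings divisor.
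\end{mthm}

For $p=2$ there is no condition on the representation.

The proof uses neither the classification of representations nor their invariants. Step \ref{step1} blows up the fixed subspaces of subgroups and passes to a torus bundle on which all stabilizers are $p$-groups. Such blow-ups are known to simplify stabilizers \cite{BG}. The removal of the tame part through its characters along exceptional divisors is a device of \cite{Be} and \cite{Bu}. The action is then linear only in a family, whose coefficients are monomials in the parameters.

Step \ref{step2} treats elementary abelian stabilizers. We blow up until the action factors, locally, through a free action of a finite flat group scheme. For groups of order $p$ these are the group schemes of \cite{TO}; for finite flat models of group actions in general see \cite{Ro}. Locally, our modification is a family of linear spaces over the parameter space of these group schemes. The representation enters only through the ideal along which the dimension of these linear spaces jumps. The main point is that, apart from monomials, this ideal depends on a single variable, the slope at which the two generators of the stabilizer degenerate. One blow-up therefore makes it monomial, whatever the representation.

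Step \ref{step3} carries out the same plan for cyclic stabilizers of order four, with towers of two quadratic equations in place of group schemes. In both cases the quotient by $G$ becomes smooth. Dividing by the auxiliary torus creates only diagonalizable stabilizers, and these are removed by a theorem of Bergh.

The problem for arbitrary groups remains open. For larger Sylow subgroups, and for odd $p$ without the quadratic hypothesis, the relevant parameter spaces have more than one non-monomial variable, and our argument does not apply.

\section{Generalities}

Varieties are integral and quasi-projective over $k$, and points are closed. If $w$ is a section of a vector bundle, $(w)$ denotes the ideal generated by its coordinates. If $g$ is an automorphism and $f$ a function, $gf$ means $f\circ g$.

\subsection{Minors and monomials}

\begin{lemma}\label{kernel}
Let $\Phi$ be a map of vector bundles on a variety $S$, of generic rank $r$. If its $r\times r$ minors generate an invertible ideal, then $\ker\Phi$ is a subbundle, and its formation commutes with pullback along dominant morphisms of varieties.
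\end{lemma}

\begin{proof}
Locally one minor divides all the others. Its $r$ rows have the same kernel as $\Phi$, since this holds generically. By Cramer's rule they express $r$ of the unknowns as regular linear combinations of the rest. The same description holds after a dominant pullback.
\end{proof}

\begin{fact}[\cite{KKMS}, I.2]\label{toric}
Given finitely many finite sets of Laurent monomials on $\A^N$, there is a smooth toric variety $\bS\to\A^N$, the blow-up of a monomial ideal, on which each set generates an invertible fractional ideal.
\end{fact}

\begin{remark}\label{ratio}
Let $\{a,b\}$ be one of these sets and let $Y\to S\to\bS$ be dominant morphisms. If $a/b$ is regular at $\xi\in Y$, then it is regular at the image of $\xi$ in $S$. Otherwise $b/a$ would be regular and vanish there.
\end{remark}

\subsection{Framed blow-ups}

We keep the equations of exceptional divisors as coordinates, as in \cite{Wl}.

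\begin{definition}
Let $\fa$ be a nonzero ideal sheaf on a variety $Y$, and $t$ a new variable. Let $Y[\fa]$ be the open subset of $\Spec\OO_Y[t,\fa/t]$ where $\fa/t$ generates the unit ideal, and $Y\langle\fa\rangle$ its normalization. If we call the new variable $t^2$ and normalize in $k(Y)(t)$, we obtain $Y\langle\fa^{1/2}\rangle$. These two normal varieties are the framed blow-ups of $\fa$, with coordinate $t$.
\end{definition}

The variety $Y[\fa]$ is a $\mathbf G_m$-torsor over the blow-up of $\fa$. A dominant morphism from a normal integral scheme $S$ to $Y\times\A^1$ lifts to $Y\langle\fa\rangle$ if and only if $\fa\OO_S=(t)$. It lifts to $Y\langle\fa^{1/2}\rangle$ if and only if $\fa\OO_S=(t^2)$. We call this the universal property.

\begin{definition}
A framed model of $V$ is a variety obtained from $V$ by finitely many framed blow-ups and normalized blow-ups. Each ideal is required to be trivial over $V^\circ$, and invariant under $G$ and under the torus $T$ which scales the coordinates introduced so far. The group $G$ acts fixing these coordinates.
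\end{definition}

\begin{lemma}\label{quotient}
Let $Y$ be a framed model. Then $T$ acts with finite stabilizers and has a geometric quotient, the map $Y\to Y/T$ is affine, and $Y/T\to V$ is projective. Over $V^\circ$ we have $Y=V^\circ\times T$.
\end{lemma}

\begin{proof}
The last assertion is clear. Assume the others for $Y$, and let $\fa$ be an invariant ideal. The orbits are closed and have finite stabilizers. So there is $d>0$ such that, locally on $Y/T$, the $d$-th power of every character of $T$ is the weight of a unit.

Locally $\fa$ is generated by eigenfunctions, and their $d$-th powers are invariant up to units. Hence the normalized blow-up of $\fa$ is affine over the normalized blow-up of the ideal $(\fa^d)^T$ on $Y/T$, and the latter is its quotient. The quotient is geometric because stabilizers are finite. Finally, a framed blow-up is affine over the normalized blow-up, which is its geometric quotient by $\mathbf G_m$, with finite stabilizers.
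\end{proof}

\subsection{Tame stacks}

\begin{fact}[\cite{Be}, Theorem 1.2]\label{bergh}
Let $\mathcal X$ be a smooth algebraic stack of finite type over $k$, with finite inertia and diagonalizable stabilizers. Let $\mathcal E$ be an ordered simple normal crossings divisor on it. There is a sequence of smooth blow-ups and root constructions after which the coarse space is smooth, and the transform of $\mathcal E$, exceptional divisors included, has simple normal crossings on it. The sequence is functorial for smooth stabilizer preserving morphisms.
\end{fact}

\begin{proposition}\label{criterion}
Let $Y$ be a framed model and $\bS$ a smooth toric variety. Let $Y\to\bS$ be a $G$-invariant morphism, equivariant for a homomorphism from $T$ to the torus of $\bS$. Assume that the open orbit of $\bS$ and $V^\circ$ have the same preimage in $Y$, and that $Y/G\to\bS$ is smooth. Then $V/G$ has a resolution as in the Main Theorem.
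\end{proposition}

\begin{proof}
The stack $\mathcal X=[(Y/G)/T]$ is smooth. By \ref{quotient} it has finite inertia and diagonalizable stabilizers, and its coarse space $(Y/T)/G$ is projective over $V/G$. The toric boundary of $\bS$ defines a simple normal crossings divisor on $\mathcal X$ with complement $V^\circ/G$.

Apply \ref{bergh}. By functoriality for $V^\circ/G\to\Spec k$, nothing changes over $V^\circ/G$. A root construction leaves the coarse space unchanged. A blow-up induces a projective morphism of coarse spaces, because a power of the exceptional ideal descends to a relatively ample line bundle.
\end{proof}

If $\xi\in Y$ has stabilizer $G_\xi\subset P\subset G$, then $Y/P\to Y/G$ is \'etale at the image of $\xi$. We may therefore test smoothness on $Y/P$.

\subsection{Finite flat models}

\begin{lemma}\label{flat}
Let a finite flat commutative group scheme $\mathcal G$ over a variety $S$ act on a vector bundle $L\to S$. Let $P\to\mathcal G(S)$ be a homomorphism from a finite group which identifies $P$ with the generic fibre of $\mathcal G$. If the stabilizer scheme of $\xi\in L$ in $\mathcal G$ is trivial, then $L/P\to S$ is smooth at the image of $\xi$.
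\end{lemma}

\begin{proof}
By flatness, a function on $L$ is $\mathcal G$-invariant if and only if it is $P$-invariant. Thus $L/P=L/\mathcal G$. On the open invariant set where $\mathcal G$ acts freely, $L\to L/\mathcal G$ is a torsor. It is therefore faithfully flat, and smoothness over $S$ descends.
\end{proof}

\begin{lemma}\label{orderp}
Let $S$ be a smooth variety, $r\ne0$ a function on $S$, and $B\neq0$ an endomorphism of $V\otimes\OO_S$ with $B^2=0$. Assume that the maximal minors of $(v,w)\mapsto Bv-rw$ generate an invertible ideal, and let $L$ be the kernel. Then $\{w\neq0\}\subset L$ is universal among varieties dominating $S\times V$ on which $(Bv)=(r)$. Its quotient by the group generated by $1+B$ is smooth over $S$.
\end{lemma}

\begin{proof}
The first assertion follows from \ref{kernel}. The subgroup scheme $y^p=r^{p-1}y$ of $\mathbf G_a$ acts on $L$ by $(v,w)\mapsto(v+yw,w)$, freely where $w\neq0$. Its section $y=r$ acts as $1+B$, so \ref{flat} applies.
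\end{proof}

\section{Resolution}

\begin{thm}\label{main}
Let $k$ be an algebraically closed field of characteristic $p>0$, and $G\subset\GL(V)$ a finite group of order not divisible by $p^3$. If $p$ is odd, assume that $(g-1)(h-1)=0$ for all $g,h$ in a Sylow $p$-subgroup. Then there is a projective birational morphism from a smooth variety to $V/G$ which is an isomorphism over $V^\circ/G$, and such that the preimage of the complement of $V^\circ/G$ is a simple normal crossings divisor.
\end{thm}

We first record two consequences.

\begin{cor}
Let $p=2$, and let $G$ be the Klein four group, $A_4$, $A_5$, or $\mathrm{PSL}_2(\F_q)$ with $q\equiv\pm3\pmod 8$. Then $V/G$ has a projective resolution for every representation $V$.
\end{cor}

\begin{proof}
The image of $G$ in $\GL(V)$ has order not divisible by eight.
\end{proof}

\begin{cor}
Under the hypotheses of \ref{main}, the variety $\mathbf P(V)/G$ has a projective resolution, and the field $k(V)^G$ has a smooth projective model.
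\end{cor}

\begin{proof}
All ideals used below are invariant under the scalars. Let $Y$ be the final framed model. Its part over $V\setminus0$ satisfies the quotient assertions of \ref{quotient} for $T\times\mathbf G_m$ and $\mathbf P(V)$, with the same proof. Apply \ref{bergh} to the quotient stack of the corresponding part of $Y/G$. For the second assertion use $V\oplus k$.
\end{proof}

To prove \ref{main} we construct a framed model satisfying \ref{criterion}. By hypothesis, the Sylow $p$-subgroups are either elementary abelian of rank at most two, or cyclic of order four.

\subsection{Step 1: Reduction to stabilizers of $p$-power order.}\label{step1}

Let $n=\dim V$, and consider the arrangement of the proper subspaces $V^H$, for $H\subset G$. It is closed under intersection, and its complement is $V^\circ$. For $j=0,\dots,n-1$ in turn, take the framed blow-up of the union of the strict transforms of its $j$-dimensional members. Call the new coordinate $e_j$.

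The resulting framed model $X$ is a torus bundle over the wonderful model of the arrangement, \cite{DP}, \cite{Li}. We use two standard properties of that model. At each stage the strict transforms being blown up are smooth and disjoint. Moreover, the members whose centres contain the successive images of a given point of $X$ form a chain.

Choose a basis of $V$ such that each member $W$ of this chain is spanned by the first $\dim W$ vectors. Let $\delta$ be the diagonal matrix whose $m$-th entry is the product of the $e_{\dim W}$, for $W$ in the chain with $\dim W<m$. Near the given point, $X$ is an open subset of $\A^n\times V$, and the map to $V$ is $(e,v)\mapsto\delta v$. We call this a \emph{chart}. An element $g$ which preserves the chain acts by
\[
(e,v)\mapsto(e,\ \delta^{-1}g\delta\, v),
\]
and the matrix $\delta^{-1}g\delta$ is polynomial in $e$. The stabilizer of the point preserves the chain.

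\begin{claim}
The stabilizer of every point of $X$ is a $p$-group.
\end{claim}

\begin{proof}
Let $g$ have order prime to $p$ and fix the point. Choose the basis so that $g$ is diagonal. In this chart the point is $(e,v)$ with $gv=v$, so $g$ fixes $(e',v)$ for all $e'$. For general $e'$ this is a point of $X$ at which no $e_j$ vanishes. It lies over $V^\circ$, and hence $g=1$.
\end{proof}

Let $\mathcal T$ be the relative tangent bundle of $e:X\to\A^n$. The differential of $X\to V$ embeds it in $V\otimes\OO_X$, with image $\delta(V\otimes\OO_X)$ in a chart. The tautological section of $V\otimes\OO_X$ lies in $\mathcal T$, where its coordinates are $v$. This gives the following description, which does not depend on the chart.

\begin{summary}\label{summ}
There is a framed model $X$, smooth over $\A^n$, whose stabilizers are $p$-groups. It carries an equivariant vector bundle $\mathcal T$ with an invariant section $v$. Near each point, the stabilizer acts $\OO_X$-linearly on $\mathcal T$. In a chart $g$ acts through the matrix $\delta^{-1}g\delta$, and its fixed points are the zeros of $(g-1)v$.
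\end{summary}

From now on we write $g$ for this matrix. We fix one basis for each chain, so that only finitely many matrices occur. For a monomial $r$, every minor of
\begin{equation}\label{rankone}
(v,w)\mapsto(g-1)v-rw
\end{equation}
is a constant times a monomial. Indeed, this matrix is obtained from a constant one by multiplying rows and columns by Laurent monomials.

\subsection{Step 2: Elementary abelian stabilizers.}\label{step2}

Assume that the Sylow subgroups are elementary abelian. Let $P$ be a stabilizer of order $p^2$, with basis $\tau,\sigma$, and put $A=\tau-1$ and $B=\sigma-1$. Then $A^2=B^2=0$, and $AB=0$ if $p$ is odd. For $a,b\in\F_p$ we have
\begin{equation}\label{orbit}
\tau^a\sigma^b=1+aA+bB+ab\,AB.
\end{equation}

For each chart and each such basis consider the matrix over $k[e,t,s,z]$
\[
\Phi(v,v_1,v_2,v_3)=\big(Av-tv_1,\ \ (B-zA)v-tsv_2,\ \ ABv-t^2sv_3\big).
\]
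It is obtained from a matrix over $k[z]$ by multiplying rows and columns by Laurent monomials in $e,t,s$. So each maximal minor is a monomial times a polynomial in $z$.

Choose a finite set $\Sigma\subset\mathbf P^1(k)$, stable under $\GL_2(\F_p)$, which contains $\mathbf P^1(\F_p)$ and the roots of all the nonzero polynomials that occur. Let $F$ be a binary form with simple roots $\Sigma$, and let $m=|\Sigma|$. We write $F(z)$ for $F(1,z)$. Finally put $M(a,b)=ab^p-a^pb$.

We now define three ideals. Near a point of $X$ with stabilizer $P$ of order $p^2$, put
\[
\fa=(Av,Bv)^2+(ABv),\qquad
\fb=(Av\wedge Bv)+(ABv)+\big(M(\ell Av,\ell Bv)\big)_\ell ,
\]
where $\ell$ runs over the local sections of $\mathcal T^\vee$. Near a point with stabilizer $\langle\sigma\rangle$ of order $p$, put $\fa=\OO$ and $\fb=((\sigma-1)v)$. Near a point with trivial stabilizer, put $\fa=\fb=\OO$. On $X_1=X\langle\fa^{1/2}\rangle$, with coordinate $t$, put
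\[
\fc=\big(F(\ell Av,\ell Bv)\big)_\ell+t^{m-2}\fb
\]
in the first case, and $\fc=t^{m-2}\fb$ in the other two. By normality, $Av$ and $Bv$ are divisible by $t$ on $X_1$.

\begin{claim}
These local definitions give invariant ideal sheaves, trivial over $V^\circ$.
\end{claim}

\begin{proof}
By \eqref{orbit}, a change of basis of $P$ preserves the ideal $(ABv)$. Modulo this ideal it transforms the pair $Av,Bv$ by an element of $\GL_2(\F_p)$. The forms $M$ and $F$ are semi-invariant, so $\fa$, $\fb$ and $\fc$ do not depend on the basis. For $\fc$ the error lies in $t^{m-1}(ABv)$.

It remains to compare the definitions at a nearby point with smaller stabilizer. There $\fa=\OO$.

Suppose the stabilizer has order $p$. We may take it to be $\langle\sigma\rangle$, so that $Bv=0$ and $Av\ne0$ at the point. Choose $\ell$ with $\ell Av$ a unit. Then $(Bv)=(Av\wedge Bv)+(\ell Bv)$, and $M(\ell Av,\ell Bv)$ is a unit times $\ell Bv$. Hence $\fb=(Bv)$. As $F(a,b)$ is divisible by $b$, we also get $\fc=t^{m-2}\fb$.

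Suppose the stabilizer is trivial, and that $ABv$ and $Av\wedge Bv$ vanish at the point. By \eqref{orbit}, $Av$ and $Bv$ are then $\F_p$-independent vectors on one line. So some $M(\ell Av,\ell Bv)$ is nonzero. Thus $\fb=\OO$ at every point with trivial stabilizer, and likewise $\fc=\OO$.
\end{proof}

Let $X_2=X_1\langle t^{-2}\fb\rangle$, with coordinate $s$, and $X_3=X_2\langle t^{-m}\fc\rangle$, with coordinate $\zeta$. On $X_3$ we have
\begin{equation}\label{three}
\fa=(t^2),\qquad \fb=(t^2s),\qquad \fc=(t^m\zeta).
\end{equation}
The function $s_1=s/\zeta$ is regular, so we have a morphism $(e,t,\zeta,s_1):X_3\to\A^{n+3}$.

Let $S_0\subset\A^{n+3}\times\A^2$ be the variety with further coordinates $z,z_1$ defined by
\[
F(z)=\zeta z_1,\qquad (z_1,s_1)\neq(0,0).
\]
It is smooth over $\A^{n+3}$, because the roots of $F$ are simple. On it we put $s=\zeta s_1$.

\begin{claim}\label{mono}
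Locally on $S_0$, the ideal of maximal minors of $\Phi$ is generated by monomials in $e,t,\zeta,s_1$.
\end{claim}

\begin{proof}
Where $z\notin\Sigma$, the polynomials in $z$ are units. Near a point with $z=\lambda\in\Sigma$ and $z_1\neq0$, the function $z-\lambda$ is a unit times $\zeta$, and the claim follows.

Near a point with $z=\lambda\in\Sigma$ and $z_1=0$, the function $s_1$ is a unit. So $z=\lambda+cs$ with $c$ regular. The identity
\[
(B-zA)v-tsv_2=(B-\lambda A)v-ts(v_2+cv_1)-cs(Av-tv_1)
\]
shows that row and column operations replace $z$ by the constant $\lambda$. The minors then become constants times monomials.
\end{proof}

Choose $\bS\to\A^{n+3}$ by \ref{toric} for the following sets:
\begin{itemize}
\item the sets of monomials in \ref{mono}, for a finite open cover of $S_0$ and every $\Phi$;
\item the nonzero maximal minors of \eqref{rankone}, for $r=s$ and each $g$ of order $p$;
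\item the pairs $\{t^{p-1},s\}$ and $\{t^{p-1},s_1\}$.
\end{itemize}
Let $Y\to X_3$ be the normalized blow-up of the monomial ideal defining $\bS$. This is a framed model with a morphism to $\bS$. The functions $e_j,t,\zeta,s_1$ are all units exactly over $V^\circ$. So by \ref{criterion} it is enough to prove the following.

\begin{proposition}\label{smooth2}
The morphism $Y/G\to\bS$ is smooth.
\end{proposition}

\begin{proof}
Let $\xi\in Y$, and let $P$ be the stabilizer of its image in $X$. If $P$ is trivial, then $Y$ is locally an open subset of $\bS\times V$. If $P=\langle\sigma\rangle$ has order $p$, then \eqref{three} says that $t$ and $s_1$ are units and $((\sigma-1)v)=(s)$, so \ref{orderp} applies. Assume now that $|P|=p^2$. Then $t(\xi)=0$.

\emph{An invariant slope.} We construct a $P$-invariant function $z_0$ near $\xi$ such that
\begin{equation}\label{slope}
(B-z_0A)v\equiv0 \bmod ts,\qquad (F(z_0),s)=(\zeta),\qquad t^{p-1}(z_0^p-z_0)\equiv0\bmod s .
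\end{equation}
These conditions depend only on $z_0$ modulo $s$. If $s(\xi)\neq0$, take $z_0=0$.

If $s(\xi)=0$, then $ABv/t^2$ vanishes at $\xi$. Since $\fa=(t^2)$, one of $Av/t$ and $Bv/t$ does not vanish there. After exchanging $\tau$ and $\sigma$ we find a coordinate $\ell$ of the chart such that $\ell Av/t$ is a unit. Put
\[
h_0=\ell v,\qquad h_1=\ell Av,\qquad h_2=\ell Bv,\qquad h_3=\ell ABv.
\]
The function $h_2/h_1$ satisfies \eqref{slope}. The first condition holds because $Av\wedge Bv$ is divisible by $t^2s$. The second follows from the first and $\fc=(t^m\zeta)$. The third holds because $M(h_1,h_2)$ is divisible by $t^2s$.

For odd $p$ the function $h_2/h_1$ is invariant, and we call it $z_0$. For $p=2$ we take
\[
z_0=\frac{h_1h_2+h_0h_3}{h_1(h_1+h_3)}=\frac{h_2}{h_1}+\frac{h_3(h_0+h_2)}{h_1(h_1+h_3)} .
\]
The denominator is a unit times $t^2$, and $t^2s$ divides $h_3$. So $z_0\equiv h_2/h_1$ modulo $s$. The element $\tau$ adds $h_1$ to $h_0$ and $h_3$ to $h_2$, while $\sigma$ adds $h_2$ to $h_0$ and $h_3$ to $h_1$. Hence the numerator and denominator of the first fraction are invariant.

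Let $\Omega$ be a $P$-stable neighbourhood of $\xi$ on which all this holds. On $\Omega\times\A^1$, with invariant coordinate $w$, put $z=z_0+sw$.

\emph{The vector bundle.} By \eqref{slope} we get a morphism $\Omega\times\A^1\to S_0\times_{\A^{n+3}}\bS$. Let $S$ be the open subset of the target where
\[
\alpha=t^{p-1}(z^p-z)/s
\]
is regular. We check that the morphism lands in $S$. Where $z\notin\F_p$, the function $\alpha$ is a unit times $t^{p-1}/s$. Where $z\in\F_p$, it is a unit times $z_1t^{p-1}/s_1$, and one of $z_1,s_1$ is a unit. As $\alpha$ is regular on $\Omega\times\A^1$, \ref{ratio} gives the assertion.

By \ref{mono} and \ref{kernel}, $L=\ker\Phi$ is a vector bundle on $S$. The formulas
\[
v_1=Av/t,\qquad v_2=(B-zA)v/ts,\qquad v_3=ABv/t^2s
\]
define a $P$-equivariant birational morphism $j:\Omega\times\A^1\to L$. On $L$ we have
\begin{equation}\label{gens}
\begin{gathered}
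ABv=t^2s\,v_3,\qquad Av\wedge Bv=t^2s\,v_1\wedge v_2,\\
M(\ell Av,\ell Bv)\equiv t^2s\,\alpha(\ell v_1)^{p+1}\bmod t^3s
\end{gathered}
\end{equation}
for every $\ell$. Also $F(\ell Av,\ell Bv)\equiv t^m(\ell v_1)^mF(z)$ modulo $t^ms$. So on $L$ the left sides of \eqref{three} are contained in the right sides. Equality holds at $j(\xi,0)$, since it holds after pullback by $j$.

By the universal property, the rational map $L\dashrightarrow Y$ is regular at $j(\xi,0)$. So is $w=(z-z_0)/s$: either $s$ is a unit, or $h_2/h_1-z=s\,\ell v_2/\ell v_1$. Hence $j$ is an isomorphism near $(\xi,0)$. Since $S$ is smooth over $\bS$, it suffices to show that $L/P\to S$ is smooth at the image of $j(\xi,0)$.

\emph{The group scheme.} Let $\mathcal G\subset\mathbf G_a^2\times S$ be the finite flat subgroup scheme
\[
x^p=t^{p-1}x+\alpha y,\qquad y^p=(ts)^{p-1}y .
\]
The homomorphism $\tau^a\sigma^b\mapsto(t(a+zb),\,tsb)$ identifies $P$ with its generic fibre. The operators $N_1=A/t$ and $N_2=(B-zA)/ts$ commute and have square zero. They are regular on $L$, because
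\[
N_1(v,v_1,v_2,v_3)=(v_1,0,v_3,0),\qquad N_2(v,v_1,v_2,v_3)=(v_2,v_3,0,0).
\]
On $P$, the operator
\[
1+xN_1+yN_2+(x-tz)y\,N_1N_2
\]
agrees with \eqref{orbit}. For odd $p$ its last term vanishes, and for $p=2$ one uses $b^2=b$. By flatness it defines an action of $\mathcal G$ on $L$.

At $j(\xi,0)$ we have $t=0$, so the stabilizer scheme is given by
\[
xv_1+yv_2+xyv_3=0,\qquad xv_3=yv_3=0,\qquad x^p=\alpha y,\qquad y^p=0 .
\]
Since $\fb=(t^2s)$ there, \eqref{gens} shows that one of $v_3$, $v_1\wedge v_2$, $\alpha v_1$ is nonzero. If $v_3\neq0$, then $x=y=0$. The same holds if $v_3=0$ and $v_1\wedge v_2\neq0$. In the remaining case $x$ is a constant multiple of $y$. Then $\alpha y=x^p=0$, and again $x=y=0$. So the stabilizer is trivial, and \ref{flat} applies.
\end{proof}

\subsection{Step 3: Cyclic stabilizers of order four.}\label{step3}

Assume now that $p=2$ and that the Sylow subgroups are cyclic of order four. We start again from the model $X$ of \ref{summ}, and reuse the letters of \ref{step2}.

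Each nontrivial stabilizer contains a unique involution $\tau$. Let $\fa$ be the ideal equal to $((\tau-1)v)$ near such a point and trivial elsewhere. Let $X_1=X[\fa]$, with coordinate $t$; here we do not normalize. In a chart, the functions on $X_1$ are generated by $e,t,v$ and the $\tau$-invariant vector $v_1=(\tau-1)v/t$, which vanishes nowhere. Therefore $t$ divides $(\tau-1)f$ for every function $f$ near a fixed point of $\tau$.

Near a point of $X_1$ with stabilizer $P=\langle\sigma\rangle$ of order four, let $\fu$ be the ideal generated by the functions $(\sigma-1)g$ with $\tau g=g$. It is the pullback of the ideal of the fixed scheme of $\sigma$ on $X_1/\langle\tau\rangle$. Put $\fu=\OO$ at all other points.

At such a fixed point choose a coordinate $\ell$ with $\ell v_1$ a unit, and let $x=\ell v/\ell v_1$. Then $\tau x=x+t$. Taking $g=x+\sigma x$ shows that $t\in\fu$. So on $X_2=X_1\langle\fu\rangle$, with coordinate $u$, the function $\varepsilon=t/u$ is regular.

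Near a point of $X_2$ with $u=0$, choose $g$ as above such that the invariant function $(\sigma-1)g/u$ is a unit. Put $y=ug/(\sigma-1)g$. Then
\begin{equation}\label{tower}
\sigma y=y+u,\qquad \sigma x=x+\varepsilon y+\beta ,
\end{equation}
where $\beta$ is defined by the second equation. It is invariant because $\varepsilon u=t$.

Consider functions on $X_1$ near the image of our point. Such a function $f$ equals $f_0+f_1x$, where $f_1=(\tau-1)f/t$ and $f_0$ are $\tau$-invariant functions on $X_1$. If $f$ is $\tau$-invariant, then on $X_2$ it equals $f_0+f_1y$, where $f_1=(\sigma-1)f/u$ and $f_0$ are $P$-invariant. So there are regular invariant functions $a,b,c$ and vectors $\gamma_i$ with
\begin{equation}\label{equations}
y^2+uy=a,\qquad x^2+tx=by+c,\qquad v=\gamma_0+\gamma_1x+\gamma_2y+\gamma_3xy .
\end{equation}
Applying $\sigma-1$ to the second equation gives
\[
ub=\nu,\qquad\text{where }\ \nu=\beta^2+t\beta+\varepsilon^2a .
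\]

Any other choice of $x,y$ has the form
\begin{equation}\label{gauge}
\tilde x=x+w_0+w_1y,\qquad \tilde y=y+w_2
\end{equation}
with $w_i$ regular and invariant, and then
\begin{equation}\label{change}
\tilde\beta=\beta+w_1u+w_2\varepsilon,\qquad \tilde a=a+w_2^2+uw_2,\qquad \tilde\nu=\nu+u^2(w_1^2+\varepsilon w_1).
\end{equation}
Replacing $\sigma$ by $\sigma^{-1}$ adds $t$ to $\beta$ and fixes $\nu$. Hence $(\beta,\varepsilon,u)$ and $(\nu,u^2)$, extended by the unit ideal where $u\neq0$, are well defined invariant ideals on $X_2$.

Take the framed blow-up of the first, with coordinate $\zeta$. Then take that of $\zeta^{-2}(\nu,u^2)$, with coordinate $\eta$. On the resulting model $X_3$ we have
\begin{equation}\label{two}
(\beta,\varepsilon,u)=(\zeta),\qquad (\nu,u^2)=(\zeta^2\eta).
\end{equation}
Write $\beta=\zeta\beta_1$, $\varepsilon=\zeta\varepsilon_1$, $u=\zeta u_1$ and $\nu=\zeta^2\eta\nu_1$. The functions $e,\zeta,\varepsilon_1,u_1,\eta$ are global and give a morphism $X_3\to\A^{n+4}$.

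Let $\bS\to\A^{n+4}$ be as in \ref{toric}. We ask that the list of sets contain $\{u_1^2,\eta\}$, $\{\zeta\eta,u_1\}$, the nonzero maximal minors of \eqref{rankone} for $r=t$ and each involution, and the sets described in \ref{mono3} below. Let $Y\to X_3$ be the corresponding normalized blow-up.

In $\bS\times\A^4$, with further coordinates $\beta_1,a,c,\nu_1$, consider the hypersurface
\[
\beta_1^2+\varepsilon_1u\beta_1+\varepsilon_1^2a=\eta\nu_1 .
\]
Its open subset $(\varepsilon_1,\eta)\neq(0,0)$ is smooth over $\bS$ and irreducible. Let $S$ be the smaller open subset where moreover \eqref{two} holds and $b=\nu/u$ is regular. The first two equations of \eqref{equations} define a finite flat cover $Z\to S$ with basis $1,x,y,xy$. The group $P$ acts on $Z$ by \eqref{tower}, and $Z$ is generically a $P$-torsor.

For each chart and each $\sigma$ of order four preserving its chain, let $\Psi$ be the $\OO_S$-linear endomorphism $\gamma\mapsto\gamma\circ\sigma-\sigma\circ\gamma$ of $V\otimes\OO_Z$. Its generic rank is $3n$.

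\begin{claim}\label{mono3}
There are finitely many sets of Laurent monomials, independent of $\bS$, such that locally on $S$ one of them generates the ideal of $3n\times3n$ minors of $\Psi$.
\end{claim}

\begin{proof}
The matrix of $\Psi$ involves only $e,u,\varepsilon,\beta,a$. Rescale the basis by $\delta$, and replace $x,y$ by $x/t,y/u$. This shows that each minor is a Laurent monomial times a polynomial $f(\beta/t,a/u^2)$.

The ideal of minors is unchanged by the substitutions \eqref{change}, which come from changes of basis of $\OO_Z$. We may compute it after a finite faithfully flat base change, so we may adjoin roots of monic quadratic equations. At a given point of $S$, one of $u_1,\varepsilon_1,\beta_1$ is a unit.

Suppose $u_1$ is a unit. Choose $w_2$ to make $a=0$, and then $w_1$ to make $\beta=0$. Each $f$ becomes a constant.

Suppose $\varepsilon_1$ is a unit. Taking $w_2=\beta/\varepsilon$ makes $\beta=0$ and $a=\eta\nu_1/\varepsilon_1^2$. If $u_1^2/\eta$ is a unit, then $a=(u/\varepsilon)^2r$ with $r$ regular. A further substitution with $w_1^2+\varepsilon w_1=r$ and $w_2=w_1u/\varepsilon$ makes $a=\beta=0$. If $u_1^2/\eta$ is not a unit, then $\nu_1$ is a unit by \eqref{two}. So $a$ is a unit times $\eta$, and $u^2/a$ vanishes at the point. Each nonzero $f(0,a/u^2)$ is then a unit times its term of highest degree.

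Suppose finally that $u_1$ and $\varepsilon_1$ vanish at the point. Choose $w_2$ to make $a=0$. Then $\beta$ is still a unit times $\zeta$, and $t/\beta$ vanishes at the point. Each nonzero $f(\beta/t,0)$ is a unit times its term of highest degree.

Thus three sets of monomials suffice for each $\Psi$, and they are determined by the original minors.
\end{proof}

\begin{proposition}\label{smooth3}
The morphism $Y/G\to\bS$ is smooth.
\end{proposition}

\begin{proof}
Let $\xi\in Y$. If $u(\xi)\neq0$, its stabilizer has order at most two, and $\zeta,u_1,\eta$ are units at $\xi$. Then $Y$ is locally an open subset of $\bS\times V$, or of the variety in \ref{orderp} with $B=\tau-1$ and $r=t$. This settles that case, so assume $u(\xi)=0$.

Choose $x,g,y$ as above, defined on a $P$-stable neighbourhood $\Omega$ of $\xi$. Let $w_0,w_1,w_2$ be invariant coordinates on $\Omega\times\A^3$, and define $\tilde x,\tilde y$ by \eqref{gauge}. The coefficients of \eqref{tower} and \eqref{equations} for $\tilde x,\tilde y$ give a morphism to the hypersurface above. We check that it lands in $S$.

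If $\varepsilon_1$ vanishes, then $\beta_1$ or $u_1$ is a unit, and so $\eta$ is a unit. By \ref{ratio} the function $u_1^2/\eta$ is regular at the image point, and hence \eqref{two} holds there. If $\nu_1$ is a unit, then $b=\nu_1\zeta\eta/u_1$ is regular by \ref{ratio}. Otherwise $\eta$ is a unit times $u_1^2$, and $b$ is again regular.

By \ref{mono3} and \ref{kernel}, $L=\ker\Psi$ is a vector bundle on $S$. The coefficients $\gamma_i$ define a morphism over $\bS$
\[
j:\Omega/P\times\A^3\to L .
\]
It is birational. Indeed, over $k(\bS)$ the function fields of $\Omega\times\A^3$ and of $Z\times_SL$ are both freely generated by $v,\tilde x,\tilde y,\tilde\beta$. As $L$ is smooth over $\bS$, it remains to show that $j^{-1}$ is regular at $j(\xi,0)$.

Let $R$ be the local ring of $L$ at this point, and $R'=R[\tilde x,\tilde y]$. This ring is local, since $t$ and $u$ vanish at the point. Its $\tau$-invariants are $R[\tilde y]$ and its $P$-invariants are $R$. The vectors $v$ and $(\tau-1)v/t$ have coordinates in $R'$, so we have an equivariant map $\Spec R'\to X_1$. It sends the closed point to the image of $\xi$.

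A $\tau$-invariant function on $X_1$ pulls back to $R[\tilde y]$, and $(\sigma-1)R[\tilde y]\subset uR$. Hence $\fu R'\subset(u)$. The function $(\sigma-1)g/u\in R$ is a unit, because it is one at $\xi$. So $\fu R'=(u)$, and $x,y\in R'$.

It follows that $w_2=\tilde y-y\in R$ and $w_0+w_1y=\tilde x-x\in R[y]$. Thus all the $w_i$ lie in $R$. By \eqref{change}, the equalities \eqref{two} hold in $R$ for the original $x,y$ as well. By the universal property, the normalization of $\Spec R'$ maps equivariantly to $Y\times\A^3$. Since $R$ is normal, taking quotients by $P$ gives a morphism $\Spec R\to Y/P\times\A^3$, which is $j^{-1}$.
\end{proof}

In \ref{step3}, as in \ref{step2}, the open orbit of $\bS$ and $V^\circ$ have the same preimage in $Y$. Propositions \ref{smooth2} and \ref{smooth3} therefore verify the hypotheses of \ref{criterion} for both types of Sylow subgroup. This proves \ref{main}. \qed

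\end{document}
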